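\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ah}{\mathfrak{a}_{\mathfrak{h}}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ad}{ad}
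\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Levi subalgebras and proper $SL(2,\R)$-actions]{Maximal Levi subalgebras and proper $SL(2,\R)$-actions on semisimple symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.~Okuda proved that $SL(2,\R)$ acts properly on a semisimple symmetric space exactly when the space has a discontinuous group that is not virtually abelian, and gave eight further equivalent conditions. His proof inspects nilpotent orbits in every real simple Lie algebra. We give a short proof of the whole theorem that uses no classification. It tests only the principal $\mathfrak{sl}_2$-triples of the restricted root system and of its maximal Levi subsystems.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short uniform proof of Okuda's characterization \cite{Ok13} of the semisimple symmetric spaces $G/H$ on which $SL(2,\R)$ acts properly. The question behind that theorem is the following.

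\begin{prob}
If a large discrete subgroup of $G$ acts properly on $G/H$, must a large connected subgroup do so too?
\end{prob}

For reductive $H$, T.~Kobayashi \cite{Ko89} found a criterion for a reductive subgroup to act properly. He deduced that an infinite discontinuous group exists if and only if $\R$ acts properly. Y.~Benoist \cite{Be96} then decided when some discontinuous group is not virtually abelian. In general this does not force a proper action of $SL(2,\R)$ \cite{Ok15,BM}. For symmetric spaces it does.

\begin{thm}[Okuda; see Theorem \ref{thm:main} for the full statement]\label{thm:intro}
Let $G/H$ be a symmetric space of a connected linear semisimple Lie group $G$. Then $SL(2,\R)$ acts properly on $G/H$ through some homomorphism to $G$ if and only if $G/H$ has a discontinuous group that is not virtually abelian.
\end{thm}

The original proof rests on \cite[Proposition 4.8 (i)]{Ok13}, which says that the dominant neutral elements of $\mathfrak{sl}_2$-triples span the fixed space $\fb$ of the opposition involution $\iota$. This is checked for $\mathfrak{su}(4,2)$ in \cite{Ok13}. The other real simple Lie algebras are treated one at a time in a second paper \cite{Ok17}, by matching Satake diagrams with Dynkin's lists of nilpotent orbits. Later work such as \cite{KOT,BM,KT} quotes the result, and we know of no other proof.

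We neither use nor reprove the spanning statement. Suppose that no action of $SL(2,\R)$ is proper, and let $\sigma$ be the involution defining $H$. The principal triple of the restricted root system shows that $\sigma$ permutes the simple restricted roots. The principal triple of the subsystem obtained by deleting a simple root $\alpha$ determines $\alpha$ up to $\iota$, so $\sigma\alpha$ is $\alpha$ or $\iota\alpha$. Hence $\sigma$ fixes $\fb$ pointwise, and this is Benoist's obstruction. The argument also shows that $\rank_\R\fg+1$ explicit homomorphisms suffice for all symmetric spaces of $G$.

What is new is this use of maximal Levi subsystems. The fact about them that we need, Proposition \ref{prop:levi}, is a special case of the theory of Bala and Carter \cite{BC76}, and we prove it directly by their device of taking a Cartan subalgebra of a centralizer. The passage between real and complex orbits follows \cite[Section 8]{Ok13} and \=Oshima--Sekiguchi \cite{OS84}, in shortened form. We also prove the parts of the criteria of Kobayashi and Benoist that we use. Thus the proof relies only on classical results.

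Section \ref{sec:main} states the results and Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:proof} proves the main theorem from four auxiliary statements, which are established in Sections \ref{sec:triples} and \ref{sec:pairs}. Section \ref{sec:class}, which is not needed for the main theorem, reduces the classification for simple $\fg$ to one inequality. The appendix treats the two criteria.

\section{Main results}\label{sec:main}

\begin{setting}\label{setting}
Let $\sigma$ be an involution of a connected linear semisimple Lie group $G$, and let $H$ be open in the fixed point group $G^\sigma$.
\end{setting}

Write $\fg=\fh+\fq$ for the eigenspace decomposition under $\sigma$. The $c$-dual $\fg^c:=\fh+\sqrt{-1}\fq$ is a second real form of $\fg_\C$. Let $G_\C$ be a connected complexification of $G$. The real and complex adjoint orbits through $A$ are denoted by $\cO^G_A$ and $\cO^{G_\C}_A$.

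An element $A$, or its orbit, is \emph{hyperbolic} if $\ad A$ is diagonalizable with real eigenvalues. An orbit $\cO$ is \emph{antipodal} if $-\cO=\cO$. An \emph{$\mathfrak{sl}_2$-triple} $(A,X,Y)$ satisfies $[A,X]=2X$, $[A,Y]=-2Y$ and $[X,Y]=A$. We allow the zero triple and call $A$ the \emph{neutral element}. A \emph{discontinuous group} for $G/H$ is a subgroup of $G$ acting properly discontinuously and freely.

\begin{thm}[{\cite[Theorem 2.2]{Ok13}}]\label{thm:main}
In Setting \ref{setting}, the following are equivalent.
\begin{enumerate}
\item[(i)] $SL(2,\R)$ acts properly on $G/H$ through some Lie group homomorphism $\Phi\colon SL(2,\R)\to G$.
\item[(ii)] For every $g\ge2$, some discontinuous group for $G/H$ is isomorphic to the fundamental group of the closed orientable surface of genus $g$.
\item[(iii)] The same holds for at least one $g\ge 2$.
\item[(iv)] Some discontinuous group for $G/H$ is not virtually abelian.
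\item[(v)] Some unipotent element of $G$ generates an infinite cyclic discontinuous group for $G/H$.
\item[(vi)] Some nilpotent orbit in $\fg_\C$ meets $\fg$ and misses $\fg^c$.
\item[(vii)] Some antipodal hyperbolic orbit in $\fg$ misses $\fh$.
\item[(viii)] Some antipodal hyperbolic orbit in $\fg_\C$ meets $\fg$ and misses $\fg^c$.
\item[(ix)] For some $\mathfrak{sl}_2$-triple $(A,X,Y)$ in $\fg$, the orbit $\cO^G_A$ misses $\fh$.
\item[(x)] For some $\mathfrak{sl}_2$-triple $(A,X,Y)$ in $\fg_\C$, the orbit $\cO^{G_\C}_A$ meets $\fg$ and misses $\fg^c$.
\end{enumerate}
\end{thm}

The classification in \cite[Theorem 1.4]{Ok13} is given as a table. We obtain it in the following closed form. Let $d(\fg)$ be the number of orbits of the opposition involution on the simple restricted roots. It equals $\rank_\R\fg$ for every simple $\fg$ outside Table \ref{table}.

\begin{thm}\label{thm:class}
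In Setting \ref{setting}, let $\fg$ be simple. The conditions of Theorem \ref{thm:main} hold if and only if $\rank_\R\fh<d(\fg)$.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{lcc}\toprule
$\fg$ & $\rank_\R\fg$ & $d(\fg)$\\ \midrule
$\mathfrak{sl}(n,\R)$, $\mathfrak{sl}(n,\C)$, $\mathfrak{su}^*(2n)$ \ ($n\ge3$) & $n-1$ & $\lfloor n/2\rfloor$\\
$\mathfrak{so}(n,n)$, $\mathfrak{so}(2n,\C)$ \ ($n\ge5$ odd) & $n$ & $n-1$\\
$\mathfrak{e}_{6(6)}$, $\mathfrak{e}_{6,\C}$ & $6$ & $4$\\
$\mathfrak{e}_{6(-26)}$ & $2$ & $1$\\ \bottomrule
\end{tabular}
\medskip
\caption{Simple Lie algebras with $d(\fg)\ne\rank_\R\fg$}\label{table}
\end{table}

The number $d(\fg)$ is the a-hyperbolic rank of Boche\'nski and Tralle \cite{BT}. They observed that the inequality implies (iv) for any reductive $H$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Notation and classical facts}

Fix a Cartan involution $\theta$ commuting with $\sigma$. Let $\fg=\fk+\fp$ be the Cartan decomposition and $K$ the maximal compact subgroup. Choose a maximal abelian subspace $\ah$ of $\fp\cap\fh$, so that $\rank_\R\fh=\dim\ah$, and extend it to a maximal abelian subspace $\fa$ of $\fp$. For $A\in\fa$, the element $A+\sigma A$ of $\fp\cap\fh$ commutes with $\ah$, and so lies in $\ah$. Hence
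\[
\sigma\fa=\fa,\qquad \ah=\{A\in\fa\mid \sigma A=A\}.
\]
In particular $\sigma$ permutes the restricted roots $\Sigma=\Sigma(\fg,\fa)$ and normalizes the Weyl group $W$.

Given a closed Weyl chamber $\fa_+$, let $\Pi$ be the set of simple roots and $w_0\in W$ the longest element. Put
\[
\iota:=-w_0,\qquad \fb:=\{A\in\fa\mid \iota A=A\},\qquad \fb_+:=\fb\cap\fa_+ .
\]
The involution $\iota$ preserves $\fa_+$ and $\Pi$, and $\dim\fb=d(\fg)$.

\begin{fact}[see \cite{Kn02}]\label{fact:hyp}
In a real or complex semisimple Lie algebra, each hyperbolic orbit meets a given closed Weyl chamber in exactly one point.
\end{fact}

For $A\in\fa_+$, the point of $\fa_+$ conjugate to $-A$ is $\iota A$. So the antipodal hyperbolic orbits in $\fg$ are the orbits through $\fb_+$.

\begin{fact}[Jacobson--Morozov, Kostant; {\cite[Theorems 3.3.1, 3.4.10, 9.2.1]{CM93}}]\label{fact:JM}
Each nilpotent element $X$ of a real or complex semisimple Lie algebra belongs to an $\mathfrak{sl}_2$-triple $(A,X,Y)$. In the complex case, two triples with the same $X$ are conjugate under an inner automorphism.
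\end{fact}

Since $G$ is linear, each triple in $\fg$ integrates to a homomorphism $\Phi\colon SL(2,\R)\to G$. The neutral element of a real or complex triple is hyperbolic and conjugate to its negative, because $\diag(1,-1)$ acts with real eigenvalues in every representation and is conjugate to $\diag(-1,1)$ in $SL(2,\R)$.

\subsection{The criteria of Kobayashi and Benoist}

By the definition of properness, a Lie group $L$ acts properly on $G/H$ through $\Phi\colon L\to G$ if and only if $\Phi^{-1}(CHC)$ is relatively compact for every compact $C\subset G$. Enlarging $C$ gives the following principle.
\begin{equation}\label{eq:test}
\parbox{0.85\textwidth}{If $L=DSD$ with $D$ compact, and $S\cap\Phi^{-1}(CHC)$ is relatively compact for every compact $C\subset G$, then $L$ acts properly.}
\end{equation}

We need one implication from each criterion. Both are proved in Appendix \ref{app}.

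\begin{fact}[{Kobayashi \cite[Theorem 4.1]{Ko89}}]\label{fact:K}
Let $(A,X,Y)$ be an $\mathfrak{sl}_2$-triple in $\fg$ with $\cO^G_A\cap\fh=\emptyset$. Then the associated action of $SL(2,\R)$ on $G/H$ is proper.
\end{fact}

\begin{fact}[{Benoist \cite[Section 1.1]{Be96}}]\label{fact:B}
If $\fb_+\subset\ah$, then every discontinuous group for $G/H$ is virtually abelian.
\end{fact}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove the implications
\begin{gather*}
\text{(i)}\Rightarrow\text{(ii)}\Rightarrow\text{(iii)}\Rightarrow\text{(iv)}\Rightarrow\text{(vii)}\Rightarrow\text{(ix)}\Rightarrow\text{(i)},\\
\text{(ix)}\Rightarrow\text{(x)}\Rightarrow\text{(viii)}\Rightarrow\text{(vii)},\qquad
\text{(x)}\Leftrightarrow\text{(vi)},\qquad \text{(i)}\Leftrightarrow\text{(v)}.
\end{gather*}
The main one is (vii) $\Rightarrow$ (ix). We use the chamber given by the next proposition, which is proved in Section \ref{sec:pairs}.

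\begin{prop}\label{prop:chamber}
The chamber $\fa_+$ can be chosen so that the following hold for all $A\in\fa_+$.
\begin{enumerate}
\item $\cO_A^{G_\C}\cap\fg=\cO_A^G$.
\item $A\in\ah\iff\cO^G_A$ meets $\fh\iff\cO_A^{G_\C}$ meets $\fg^c$.
\end{enumerate}
\end{prop}

With this choice,
\begin{equation}\label{eq:vii}
\text{condition (vii) holds if and only if }\fb_+\not\subset\ah .
\end{equation}

\subsection{Proof of (vii) $\Rightarrow$ (ix)}\label{subsec:key}

For $J\subset\Pi$, let $A_J$ be the unique element in the span of the coroots $\gamma^\vee\in\fa$, $\gamma\in J$, such that
\[
\gamma(A_J)=2\qquad\text{for all }\gamma\in J .
\]
The next two statements do not involve $H$. They are proved in Section \ref{sec:triples}.

\begin{lem}\label{lem:neutral}
Each $A_J$ is the neutral element of an $\mathfrak{sl}_2$-triple in $\fg$.
\end{lem}

\begin{prop}\label{prop:levi}
Let $\alpha,\beta\in\Pi$. If $A_{\Pi\setminus\{\alpha\}}$ and $A_{\Pi\setminus\{\beta\}}$ are conjugate under $W$, then $\beta=\alpha$ or $\beta=\iota\alpha$.
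\end{prop}

\begin{proof}[Proof of \textup{(vii)} $\Rightarrow$ \textup{(ix)}]
Assume that (ix) fails. By Lemma \ref{lem:neutral} and Proposition \ref{prop:chamber} (2), the point of $WA_J$ in $\fa_+$ is fixed by $\sigma$ for every $J$. Since $\sigma$ normalizes $W$, it preserves the orbit $WA_J$.

First take $J=\Pi$. The point $A_\Pi$ is interior to $\fa_+$ and fixed by $\sigma$. So $\sigma$ preserves $\fa_+$ and permutes $\Pi$.

Next take $J=\Pi\setminus\{\alpha\}$. Then $A_{\Pi\setminus\{\sigma\alpha\}}=\sigma A_J\in WA_J$, and Proposition \ref{prop:levi} gives $\sigma\alpha\in\{\alpha,\iota\alpha\}$. The roots $\alpha$ and $\iota\alpha$ agree on $\fb$. Therefore
\[
\alpha(\sigma B)=(\sigma\alpha)(B)=\alpha(B)\qquad(\alpha\in\Pi,\ B\in\fb).
\]
Thus $\sigma B=B$ and $\fb\subset\ah$. By \eqref{eq:vii}, condition (vii) fails.
\end{proof}

\begin{rem}
Only the sets $J$ with $|\Pi\setminus J|\le1$ were used. So if some action of $SL(2,\R)$ on $G/H$ is proper, then one of these $\rank_\R\fg+1$ triples gives a proper action.
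\end{rem}

\begin{example}
Let $G/H=SO_0(n,n)/SO_0(n,n-1)$ with $n\ge3$. Then $\fa=\R^n$ and $\ah=\{x_n=0\}$, and $\sigma$ exchanges the simple roots $e_{n-1}\pm e_n$. The element $A_\Pi=(2n-2,\dots,2,0)$ lies in $\ah$. Deleting $e_{n-1}+e_n$ gives $A_J=(n-1,n-3,\dots,1-n)$. For even $n$ no coordinate vanishes, and the action is proper. For odd $n$ we have $\sigma=\iota$ on $\fa$, and no action is proper.
\end{example}

\subsection{Proofs of (ix) $\Rightarrow$ (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) $\Rightarrow$ (vii) and (i) $\Leftrightarrow$ (v)}

Fact \ref{fact:K} gives (ix) $\Rightarrow$ (i). Fact \ref{fact:B} and \eqref{eq:vii} give (iv) $\Rightarrow$ (vii). The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) are clear.

Under (i), a torsion-free discrete subgroup of $SL(2,\R)$ acts properly with finite stabilizers, hence freely. Every surface group of genus $g\ge2$ is such a subgroup \cite{Kr85}. So is the group $\Gamma_0$ generated by $u_1$, where $u_t:=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. This gives (ii) and (v).

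Finally, let $\exp X$, with $X$ nilpotent, be as in (v). Fact \ref{fact:JM} provides $\Phi$ with $\Phi(u_1)=\exp X$. The operator norm of $u_t$ takes every value in $[1,\infty)$, so $SL(2,\R)=SO(2)\{u_t\}_{t\in\R}SO(2)$. Hence $SL(2,\R)=D\Gamma_0D$ for a compact set $D$, and (i) follows from \eqref{eq:test}.

\subsection{Proofs of (ix) $\Rightarrow$ (x) $\Rightarrow$ (viii) $\Rightarrow$ (vii) and (x) $\Leftrightarrow$ (vi)}

In (ix) we may conjugate $A$ into $\fa_+$, and Proposition \ref{prop:chamber} (2) then gives (x). The orbit in (x) is hyperbolic and antipodal, which gives (viii). An orbit as in (viii) intersects $\fg$ in a single real hyperbolic orbit, by Proposition \ref{prop:chamber} (1). This real orbit is antipodal and misses $\fh\subset\fg^c$, so (vii) holds.

The equivalence (x) $\Leftrightarrow$ (vi) follows from Fact \ref{fact:JM} and the next lemma, applied to $\fg$ and to $\fg^c$. The lemma is known (see \cite{Se87} and \cite[Lemma 4.7]{Ok13}), and we prove it in Section \ref{sec:triples}.

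\begin{lem}\label{lem:realform}
Let $(A,X,Y)$ be an $\mathfrak{sl}_2$-triple in $\fg_\C$ and $\fg'$ a real form of $\fg_\C$. Then $\cO_A^{G_\C}$ meets $\fg'$ if and only if $\cO_X^{G_\C}$ does.
\end{lem}

\section{$\mathfrak{sl}_2$-triples and Levi subalgebras}\label{sec:triples}

In this section we prove Lemmas \ref{lem:neutral} and \ref{lem:realform} and Proposition \ref{prop:levi}.

\begin{proof}[Proof of Lemma \ref{lem:neutral}]
For $\gamma\in\Pi$, take $0\ne X_\gamma\in\fg_\gamma$ and a multiple $Y_\gamma\in\fg_{-\gamma}$ of $\theta X_\gamma$ with $[X_\gamma,Y_\gamma]=\gamma^\vee$. For distinct $\gamma,\delta\in\Pi$ we have $[X_\gamma,Y_\delta]=0$, since $\gamma-\delta$ is not a root. Write $A_J=\sum_{\gamma\in J}c_\gamma\gamma^\vee$ and put
\begin{equation}\label{eq:triple}
X_J:=\sum_{\gamma\in J}X_\gamma,\qquad Y_J:=\sum_{\gamma\in J}c_\gamma Y_\gamma .
\end{equation}
Then $(A_J,X_J,Y_J)$ is an $\mathfrak{sl}_2$-triple.
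\end{proof}

The other two proofs use a classical observation of Malcev and Kostant (see \cite[Section 3.4]{CM93}).

\begin{lem}\label{lem:open}
Let $(A,X,Y)$ be an $\mathfrak{sl}_2$-triple in a complex semisimple Lie algebra $\fl$. Let $\fl_m$ be the $m$-eigenspace of $\ad A$, and $L_0$ the stabilizer of $A$ in $\Int\fl$. Then $L_0X$ is Zariski open in $\fl_2$. In particular, $X'\in L_0X$ for any other triple $(A,X',Y')$.
\end{lem}

\begin{proof}
The tangent space of the orbit is $[\fl_0,X]$, which equals $\fl_2$ by the representation theory of $\mathfrak{sl}_2$. So the orbit is Zariski dense, and an orbit of an algebraic group is open in its closure. Two nonempty Zariski open subsets of $\fl_2$ intersect.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:realform}]
Take $\fl=\fg_\C$. If $A\in\fg'$, then $\fg'\cap\fl_2$ is a real form of $\fl_2$. It is Zariski dense, so it meets $L_0X$. Conversely, if $X\in\fg'$, then by Fact \ref{fact:JM} there is a triple $(A',X,Y')$ in $\fg'$, and $A'$ is conjugate to $A$.
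\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:levi}]
The statement concerns only the root system. Let $\fl$ be the complex semisimple Lie algebra with Cartan subalgebra $\fa_\C$ whose roots are the indivisible roots in $\Sigma$. It has the same $\Pi$, $W$ and $\fa_+$. Formula \eqref{eq:triple}, with root vectors of $\fl$, gives triples $(A_J,X_J,Y_J)$ in $\fl$. Let $(\omega_\gamma)_{\gamma\in\Pi}$ be the basis of $\fa$ dual to $\Pi$.

Put $J=\Pi\setminus\{\alpha\}$, and let $\fz_\alpha$ be the centralizer of $\{A_J,X_J\}$ in $\fl$. It contains $\omega_\alpha$. We claim that $\C\omega_\alpha$ is a Cartan subalgebra of $\fz_\alpha$, that is, its own normalizer. Let $Z\in\fz_\alpha$ normalize $\C\omega_\alpha$. Then $(\ad\omega_\alpha)^2Z=0$, so $[\omega_\alpha,Z]=0$ by semisimplicity. Hence $Z$ commutes with $A_J+t\omega_\alpha$, which is regular for large $t$, and so $Z\in\fa_\C$. Now $[Z,X_J]=0$ means that $\gamma(Z)=0$ for all $\gamma\in J$. Thus $Z\in\C\omega_\alpha$, as claimed.

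Put $J'=\Pi\setminus\{\beta\}$. By the hypothesis and Lemma \ref{lem:open}, an inner automorphism of $\fl$ carries $(A_J,X_J)$ to $(A_{J'},X_{J'})$, and hence $\fz_\alpha$ to $\fz_\beta$. All Cartan subalgebras of the complex Lie algebra $\fz_\beta$ are conjugate under $\Int\fz_\beta$ \cite[Theorem 2.15]{Kn02}, whose elements extend to inner automorphisms of $\fl$. Therefore $\omega_\beta$ is conjugate to $c\,\omega_\alpha$ for some $c\ne0$. The number $c$ is real, because $\ad\omega_\alpha$ and $\ad\omega_\beta$ have real eigenvalues. By Fact \ref{fact:hyp}, we get $\omega_\beta=c\,\omega_\alpha$ if $c>0$, and $\omega_\beta=|c|\,\iota\omega_\alpha=|c|\,\omega_{\iota\alpha}$ if $c<0$.
\end{proof}

\section{Symmetric pairs}\label{sec:pairs}

Here we prove Proposition \ref{prop:chamber}, by finding a chamber of $\fg_\C$ that is adapted to both $\fg$ and $\fg^c$. Extend $\sigma$ and $\theta$ complex linearly. The maximality of $\ah$ says that
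\begin{equation}\label{eq:max}
\text{the centralizer of $\ah$ in $(\fp\cap\fh)_\C$ is $(\ah)_\C$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:chamber}]
The noncompact part of a Cartan decomposition of $\fg^c$ is $\fp^c=(\fp\cap\fh)+\sqrt{-1}(\fk\cap\fq)$. Extend $\ah$ to a maximal abelian subspace $\fa^c$ of $\fp^c$. By \eqref{eq:max},
\[
\fa=\ah\oplus\fa_1,\quad \fa^c=\ah\oplus\fa_2,\qquad \fa_1\subset\fp\cap\fq,\quad \fa_2\subset\sqrt{-1}(\fk\cap\fq).
\]
The bracket $[\fa_1,\fa_2]$ lies in $(\ah)_\C$ by \eqref{eq:max}. It is orthogonal to $\ah$ by invariance of the Killing form, so it is zero. We can therefore extend $\fa+\fa^c$ to a maximal abelian subspace $\fj$ of $\fp+\sqrt{-1}\fk$. Then $\fj_\C$ is a Cartan subalgebra of $\fg_\C$, with roots real on $\fj$.

We claim that a root vanishing on $\ah$ vanishes on $\fa_1$ or on $\fa_2$. Otherwise a root vector $E$ has weight $(0,x,y)$ on $\ah\oplus\fa_1\oplus\fa_2$ with $x\neq 0$ and $y\ne0$. The vectors $E,\sigma E,\theta E,\sigma\theta E$ then have the four distinct nonzero weights $(0,\pm x,\pm y)$. So $(1+\sigma)(1-\theta)E$ contradicts \eqref{eq:max}.

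Order the roots lexicographically, using a basis of $\fj$ that begins with bases of $\ah$, $\fa_1$ and $\fa_2$, in this order. Let $\fj_+$ be the closed positive chamber. A root that is nonzero on $\fa$ has the lexicographic sign of its restriction to $\fa$. By the claim, the same is true for $\fa^c$. Hence $\fa_+:=\fj_+\cap\fa$ and $\fa^c_+:=\fj_+\cap\fa^c$ are closed Weyl chambers of $\fg$ and $\fg^c$.

Let $A\in\fa_+$. By Fact \ref{fact:hyp}, $A$ is the only point of $\cO^{G_\C}_A$ in $\fj_+$. Every $G$-orbit in $\cO_A^{G_\C}\cap\fg$ is hyperbolic, so it meets $\fa_+$ and thus contains $A$. This proves (1). If $\cO_A^{G_\C}$ meets $\fg^c$, then it meets $\fa^c_+$ for the same reason, and so $A\in\fa\cap\fa^c=\ah$. The other implications in (2) follow from $\ah\subset\fh\subset\fg^c$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Classification}\label{sec:class}

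To prove Theorem \ref{thm:class} we use the list of irreducible root systems and the following restriction on $\sigma$.

\begin{lem}\label{lem:normal}
If $\gamma\in\Sigma$ and $\sigma\gamma\ne\gamma$, then $\langle\gamma,\sigma\gamma\rangle\le0$.
\end{lem}

\begin{proof}
Suppose that $\langle\gamma,\sigma\gamma\rangle>0$, and take $0\ne X\in\fg_\gamma$. Then $\sigma X$ has positive weight for the copy of $\mathfrak{sl}_2$ spanned by $\gamma^\vee,X,\theta X$, so $E:=[\theta X,\sigma X]\ne0$. The weight $\sigma\gamma-\gamma$ of $E$ is nonzero and vanishes on $\ah$, and $\sigma E=-\theta E$. Hence $E-\theta E$ lies in $\fp\cap\fh$, commutes with $\ah$, and is not in $\fa$. This contradicts \eqref{eq:max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The cone $\fb_+$ spans $\fb$. So (vii) holds if $\dim\ah<\dim\fb$, by \eqref{eq:vii}. Assume now that $\dim\ah\ge\dim\fb$. We show that (vii) fails.

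This is clear if $\ah=\fa$. Otherwise $\iota\ne1$, and $\Sigma$ is of type $A_n$ ($n\ge2$), $D_n$ ($n\ge5$ odd) or $E_6$. The codimension of $\fb$ in $\fa$ is then $\lfloor n/2\rfloor$, $1$ or $2$, respectively. In these types every automorphism of $\Sigma$ lies in $W$ or in $-W$.

Suppose that $-\sigma\in W$. Then every element of $\ah$ is conjugate to its negative, so $\ah\subset W\fb$. As $W$ is finite, $\ah\subset w\fb$ for one $w\in W$, and equality holds by dimension. So every orbit through $\fb_+$ meets $\fh$, and (vii) fails.

Suppose that $\sigma\in W$. Being an involution, $\sigma$ is the product of the reflections in pairwise orthogonal roots $\beta_1,\dots,\beta_m$, where $1\le m=\dim\fa-\dim\ah\le\dim\fa-\dim\fb$. Normalize the roots to have squared length $2$. There is a root $\gamma$ with $\langle\gamma,\beta_1\rangle=\pm1$ that is orthogonal to the other $\beta_i$:
\begin{itemize}
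\item If $m=1$, this is clear.
\item In type $A_n$, we may assume that $\beta_i=e_{2i-1}-e_{2i}$ with $2m\le n$. Take $\gamma=e_1-e_{n+1}$.
\item In type $E_6$ with $m=2$, the roots orthogonal to a given root form a system of type $A_5$, so all orthogonal pairs are conjugate. We may thus assume that $\beta_1,\beta_2$ are the ends of the longest chain in the Dynkin diagram. Take for $\gamma$ the neighbor of $\beta_1$.
\end{itemize}
Then $\sigma\gamma=\gamma\mp\beta_1$ and $\langle\gamma,\sigma\gamma\rangle=1$, contrary to Lemma \ref{lem:normal}. So this case does not occur.
\end{proof}

\begin{rem}
A table of pairs results from comparing two integers for each entry of Berger's list \cite{Ber57}. We do not reproduce Table 3 of \cite{Ok13}, which in the arXiv version needs some corrections. For instance, it lists $(\mathfrak{sl}(n,\R),\mathfrak{so}(n-i,i))$ and $(\mathfrak{sl}(n,\C),\mathfrak{su}(n-i,i))$ for $2i<n$, whereas Theorem \ref{thm:class} gives $2i<n-1$.
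\end{rem}

\appendix

\section{The two criteria}\label{app}

We prove Facts \ref{fact:K} and \ref{fact:B} to make the paper self-contained. The method is that of \cite{Ko89,Be96}, and no novelty is claimed.

Define $\mu\colon G\to\fa_+$ by $g\in K\exp(\mu(g))K$. Then $\mu(g^{-1})=\iota\mu(g)$. Take a chamber of $\fg_\C$ containing $\fa_+$, and finitely many dominant weights $\lambda_i$ in the root lattice whose restrictions span $\fa^*$. Let $\pi_i$ be the corresponding irreducible representations of $G_\C$, with Hermitian norms invariant under the compact form $\fk+\sqrt{-1}\fp$. The operator norms satisfy
\begin{equation}\label{eq:norm}
\log\|\pi_i(g)\|=\lambda_i(\mu(g))\ge0\qquad(g\in G).
\end{equation}

\begin{proof}[Proof of Fact \ref{fact:K}]
After a conjugation, $A\in\fa_+\setminus W\ah$. We have $H=(H\cap K)\exp(\ah)(H\cap K)$, so $\mu(H)\subset W\ah$. Let $C\subset G$ be compact. By \eqref{eq:norm} and submultiplicativity, $\mu(CHC)$ lies within a bounded distance of $W\ah$. The distance from $tA$ to $W\ah$ grows linearly in $t$. Hence $\{t\ge0\mid\exp(tA)\in CHC\}$ is bounded. Now apply \eqref{eq:test} with $D=SO(2)$ and $S=\{\diag(e^t,e^{-t})\mid t\ge0\}$.
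\end{proof}

\begin{proof}[Proof of Fact \ref{fact:B}]
Let $\Gamma$ be a discontinuous group. For every $R>0$,
\begin{equation}\label{eq:finite}
\text{only finitely many $g\in\Gamma$ satisfy $\|\mu(g)-\mu(g^{-1})\|\le R$.}
\end{equation}
Indeed, for such $g$ the point $\mu(g)$ is within $R/2$ of $\frac12(\mu(g)+\mu(g^{-1}))\in\fb_+\subset\fh$. So $g\in CHC$ for a compact set $C$ depending only on $R$.

Give $\Gamma$ the Zariski topology coming from a faithful representation of $G$ that contains all the $\pi_i$. After passing to a subgroup of finite index, we may assume that $\Gamma$ is irreducible. We show that it is then abelian. If not, the centralizer of some $f_0\in\Gamma$ is a proper closed subgroup, hence of infinite index. So there are $g_n\in\Gamma$ such that the elements $g_nf_0g_n^{-1}$ are pairwise distinct.

Let $T_{i,n}$ be conjugation by $\pi_i(g_n)$ on the linear span of $\pi_i(\Gamma)$, and let $t_{i,n}$ be its norm. After passing to a subsequence, $T_{i,n}/t_{i,n}\to T_i\ne0$ for each $i$. The conditions $T_i\pi_i(f)\ne0$ and $T_i\pi_i(f^{-1})\ne0$ define finitely many nonempty open subsets of $\Gamma$. By irreducibility, some $f$ satisfies all of them. Then \eqref{eq:norm} gives, for both signs,
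\[
\lambda_i\bigl(\mu(g_nf^{\pm1}g_n^{-1})\bigr)=\log t_{i,n}+O(1).
\]
By \eqref{eq:finite}, the sequence $g_nfg_n^{-1}$ takes finitely many values. So the $t_{i,n}$ are bounded. By \eqref{eq:norm} again, $\mu(g_nf_0g_n^{-1})$ is bounded, which contradicts \eqref{eq:finite}.
\end{proof}

\end{document}
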